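\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\Ci}{\mathcal C^\infty}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\red}{\mathrm{red}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\id}{\mathrm{id}}

\title{Bimodules and reduction of symplectic star-products:\\
a proof by one flat connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bordemann's reduction theorem. A symplectic
star-product is reducible along a coisotropic submanifold $C$ exactly when
its Deligne class, restricted to $C$, comes from the reduced space. The
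resulting bimodules are classified by the first de Rham cohomology of $C$,
and the reduced algebra is their commutant. The proof lets the Fedosov
connections of the ambient and the reduced space act from the two sides on a
bundle of Fock bimodules over $C$. The curvature is a scalar $2$-form, and
every bimodule comes from a primitive of it. The same computation gives
Bordemann's existence theorems for representations and morphisms when the
Atiyah--Molino class vanishes.
\end{abstract}

\section*{Introduction}

Deformation quantization \cite{BFFLS78} replaces the functions on a symplectic
manifold $(M,\omega)$ by a noncommutative algebra $(\Ci(M)[[\nu]],*)$. Such
star-products exist \cite{DL83,Fed94}, and the Deligne class $[*]$ classifies
them \cite{Del95,NT95,BCG97}. A closed coisotropic submanifold $i:C\to M$
raises two questions.
\begin{itemize}
\item When is $\Ci(C)[[\nu]]$ a \textbf{module} over this algebra?
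\item If the reduced space $\pi:C\to M_\red$ exists, when does $*$ admit a
\textbf{reduction}, and which \textbf{bimodules} link it to a star-product
$*_r$ on $M_\red$?
\end{itemize}
Bordemann's main theorem \cite[Th.~3.5]{Bor04} settles the second question
through the equation $i^*[*]=\pi^*[*_r]$. His proof embeds $C$ as a Lagrangian
submanifold of $M\times M_\red$ and passes to $T^*C$ by Weinstein's
neighbourhood theorem. There it uses the symbol calculus, the twisted
star-products and the classification of representations of \cite{BNPW03}.
A separate calculation with symbols shows that the vanishing ideal of $C$ is a
one-sided ideal as soon as it is a subalgebra. The later account \cite{DEW20}
takes the same Lagrangian route, and \cite{Rei16} quotes the result.
Bordemann also answers the first question when the Atiyah--Molino class and
$i^*[*]$ vanish \cite[Th.~5.6]{Bor04}. For this he constructs a symplectic
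fibration by local reduced spaces and quantizes its projection, by a theorem
on Poisson maps \cite[Th.~5.4]{Bor04}.

We prove all three theorems without these constructions. The only input from
deformation quantization is Fedosov's construction with the classification
theorem, on which \cite{Bor04} also relies.

Section \ref{s1} recalls the definitions and this input. Section \ref{s2}
contains the central computation, Proposition \ref{curv}. It gives
representations whenever the Atiyah--Molino class vanishes and $i^*[*]$ is
basic (Theorem \ref{exist}), a weaker condition than $i^*[*]=0$. The theorem on
Poisson maps becomes a corollary. Section \ref{s3} shows that the construction
produces every bimodule, gives a short proof of the one-sidedness of the
vanishing ideal, and concludes with the reduction theorem (Theorem \ref{main}).
The third-order obstructions \cite[Th.~4.6, 5.3]{Bor04} are a separate topic,
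which we neither use nor reprove.

Several ingredients have precedents. In the Lagrangian case, bundles of Fock
modules with flat connections appear in Nest--Tsygan \cite{NT04} and
Baranovsky--Ginzburg--Kaledin--Pecharich \cite{BGKP16}. These are the works
closest to ours in method; the trace term in \eqref{kappa} and the formal
version of Lemma \ref{rigid} are in \cite{BGKP16}. Fedosov data adapted to a
submanifold occur in \cite{Xu98,Car05} and, for group actions, in \cite{Fed98}.
The transverse Fedosov construction goes back to Vaisman \cite{Vai02}; see
also \cite{LYY26}. From \cite{Bor04} we keep, with proofs, Lemma \ref{straight}
and its use for projectability, the passage from bimodules to morphisms, and
the idea of writing constraints locally as brackets. Our contribution is to run
the Fock construction with two Weyl algebras directly on $C$, together with
the short arguments for Proposition \ref{curv}.3, Proposition \ref{all} and
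Lemma \ref{side}.

\subsubsection*{Notations}
Functions and forms take values in $\K=\mathbb R$ or $\mathbb C$. An
\emph{operator} is a formal series in $\nu$ of (bi)differential operators,
possibly along a map. Operators restrict to open sets, and in a chart they are
determined by their values on polynomials. We put
$H^{1\prime}(C)=H^1_{dR}(C,\mathbb R)$ for $\K=\mathbb R$, and
$H^{1\prime}(C)=H^1_{dR}(C,\mathbb C)/2\pi\sqrt{-1}\,H^1_{dR}(C,\mathbb Z)$
for $\K=\mathbb C$.

\section{Preliminary definitions}\label{s1}

\subsection{Coisotropic submanifolds and their foliations}

Let $i:C\to M$ be a closed coisotropic submanifold. Its characteristic
foliation is tangent to $E=\ker i^*\omega$, and $Q=TC/E$ is a symplectic vector
bundle. Sections of $E$ are called \emph{vertical}. Each point of $C$ lies in an
\emph{adapted chart}, a box with coordinates $(q,p,x,y)$ in which
\[
\omega=\sum dq^j\wedge dp_j+\sum dx^a\wedge dy_a,\qquad C=\{y=0\}
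\]
(see \cite[\S21.2]{Hor85}). The coordinates $\xi=(q,p)$ describe the local leaf
space. A form on $C$ is \emph{basic} if it is locally pulled back from the leaf
space. Let $\I$ be the vanishing ideal of $C$, and $\N$ the space of functions
on $M$ whose restriction to $C$ is basic.

A \emph{transverse connection} $\bar\nabla$ is a family of torsion-free
symplectic connections on the local leaf spaces, compatible with the changes of
chart. It pulls back to a connection on $Q$. The reduced space is said to
\emph{exist} if the leaf space is a manifold $M_\red$ and $\pi:C\to M_\red$ is a
submersion. In that case $i^*\omega=\pi^*\omega_\red$, and any torsion-free
symplectic connection on $M_\red$ is a transverse connection.

In general, take a torsion-free connection on $C$ preserving $i^*\omega$. It
induces a connection on $Q$ whose Christoffel symbols, with indices lowered, are
totally symmetric functions $\Gamma_{jlm}(\xi,x)$. Their leafwise differential is
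a globally defined leafwise $1$-cocycle with values in $S^3Q^*$. Its class is the
\emph{Atiyah--Molino class} \cite{Mol71,Bor04}. If the cocycle is the leafwise
differential of a tensor $S$, then $\Gamma-S$ depends only on $\xi$. So a
transverse connection exists when this class vanishes.

\subsection{Star-products, bimodules and reduction}

Star-products are bidifferential, have unit $1$, and satisfy
$f*g-g*f=2\nu\{f,g\}+O(\nu^2)$. A \emph{representation} of $*$ on $C$ is a
unital left action on $\Ci(C)[[\nu]]$, given by an operator, with
$f\cdot\psi\equiv(i^*f)\psi \bmod\nu$. If $M_\red$ exists, a
\emph{$*$-$*_r$-bimodule} has in addition a commuting unital right action of
$*_r$, given by an operator, with $\psi\cdot h\equiv\psi\,\pi^*h\bmod\nu$.
Isomorphisms are invertible intertwining operators. Exchanging the two sides
defines $*_r$-$*$-bimodules.

The product $*$ is \emph{projectable} if $\N[[\nu]]$ is a subalgebra in which
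$\I[[\nu]]$ is a two-sided ideal. It is \emph{reducible} if it is equivalent to
a projectable product.

\subsection{Fedosov's construction}

On any manifold $X$, consider forms with values in
$\widehat S(T^*X)[[\nu]]$, the formal series in $\nu$ and in the linear fibre
coordinates. The \emph{degree} counts a fibre coordinate once and $\nu$ twice.
Let $\delta$ be the fibrewise de Rham differential, $\delta^{-1}$ its Poincar\'e
homotopy, and $\sigma$ the projection onto $\Ci(X)[[\nu]]$. Then
\begin{equation}\label{hodge}
\delta\delta^{-1}+\delta^{-1}\delta=\id-\sigma .
\end{equation}
The map $\delta$ lowers the degree by one and $\delta^{-1}$ raises it by one.
Both commute with pull-backs by smooth maps, acting on form arguments and fibre
variables at once.

For $X=M$ this bundle is the Weyl bundle $W$, with the fibrewise Moyal product
$\circ$. For linear $a,b$ one has $a\circ b=ab+\nu\{a,b\}$. A torsion-free
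symplectic connection $\nabla$ gives a derivation $d_0=-\delta+\nabla$ with
$d_0^2=\nabla^2=-\frac1{2\nu}\operatorname{ad}R$, where $R$ is a $2$-form with
quadratic values.

\begin{theorem}[Fedosov; Deligne, Nest--Tsygan, Bertelson--Cahen--Gutt, Neumaier]
\label{fed}
Let $\Omega=O(\nu)$ be a series of closed $2$-forms on $M$.
\begin{enumerate}
\item There is a unique $W$-valued $1$-form $r$ of degree $\ge3$ with
\begin{equation}\label{fedeq}
R+d_0r-\tfrac1{2\nu}\,r\circ r=-\Omega,\qquad \delta^{-1}r=0 .
\end{equation}
The derivation $D=d_0-\frac1{2\nu}\operatorname{ad}r$ has square zero. Each $f$
has a unique $D$-flat lift $\tau f$ with $\sigma\tau f=f$. The homogeneous
components of $\tau$ are differential operators, and
$f*g=\sigma(\tau f\circ\tau g)$ is a star-product.
\item Its Deligne class is $([\omega]+[\Omega])/\nu$. Every star-product has a
class of this form, and two star-products are equivalent if and only if their
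classes agree.
\end{enumerate}
\end{theorem}

See \cite{Fed94} for 1 and \cite{Del95,NT95,BCG97,Neu02} for 2. Other
normalizations multiply the coefficients of $[*]$ by universal non-zero
constants, which affects nothing below.

Thus every star-product is equivalent to a Fedosov product with any prescribed
$\nabla$, and on a Darboux box it is equivalent to the Moyal product.
Uniqueness in \eqref{fedeq} shows that passing to $*^\opp$ changes the signs of
$\omega$, $r$ and $\Omega$, so $[*^\opp]=-[*]$. It also shows that these data add
under tensor products, and that the construction is natural under local
symplectomorphisms.

Let $\bar\nabla$ be a transverse connection and $\bar\Omega=O(\nu)$ a series of
closed basic $2$-forms. By naturality, the construction on the local leaf spaces
pulls back to $C$. We obtain the Weyl bundle $\bar W$ of $Q$ and objects
$\bar R,\bar r,\bar D,\bar\tau$ satisfying \eqref{fedeq} with $\bar\Omega$. Here
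$\bar\tau$ is defined on local basic functions.

\section{Existence of representations when the Atiyah--Molino class vanishes}
\label{s2}

\subsection{The Fock bimodule and its connection}\label{fock}

Fix $\bar\nabla$, $\bar\Omega$ and $\Omega$. Choose a torsion-free symplectic
connection $\nabla$ on $M$ which, along $C$, preserves $TC$ (hence $E$) and
induces $\bar\nabla$ on $Q$. In an adapted chart, the product of $\bar\nabla$
with the flat connection in $(x,y)$ has these properties. They survive convex
combinations, so a partition of unity gives $\nabla$ globally. From now on all
forms on $M$ are pulled back to $C$, keeping their values in $W|_C$.

Let $\mathfrak a\subset\mathfrak b\subset T^*M|_C$ be the annihilators of $TC$ and
of $E$. Then $\{\mathfrak a,\mathfrak b\}=0$ and $\mathfrak b/\mathfrak a=Q^*$. So
$\mathfrak a$ is central in the subalgebra $\widehat S(\mathfrak b)[[\nu]]$, and
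the quotient by the ideal it generates is $\bar W$. Therefore
\[
V=W|_C\,\big/\,(W\circ\mathfrak a)
\]
is a bundle of $W$-$\bar W$-bimodules. Along $C$, both $\delta$ and $\nabla$
preserve $W\circ\mathfrak a$ and $\widehat S(\mathfrak b)[[\nu]]$. Hence they
descend to $V$, and satisfy the Leibniz rule for both actions.

Choose a complement $F$ of $E$ in $TC$, and a Lagrangian complement $E'$ of $E$
in $F^\omega$. Let $z,u,w$ be linear coordinates on $F,E,E'$ with
$\{u^a,w_b\}=\delta^a_b$. The $w_a$ span $\mathfrak a$. Moving all factors $w_a$
to the right gives $W=\K[[z,u,\nu]]\oplus W\circ\mathfrak a$, and so
\[
V\cong\widehat S(T^*C)[[\nu]] .
\]
This identification respects the degree and turns $\delta$ into the $\delta$ of
the manifold $C$. Modulo $\nu$, the two actions are multiplication by the
pull-backs under $TC\to TM$ and $TC\to Q$.

On forms $v$ with values in $V[\nu^{-1}]$, of form degree $|v|$, define
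\[
\D v=d_0v-\tfrac1{2\nu}Kv,\qquad Kv=r\circ v-(-1)^{|v|}\,v\circ\bar r .
\]
Let $t$ be the trace of the curvature of $\nabla$ on $\mathfrak a$. It is exact,
as one sees by comparing with a metric connection on this real bundle.

\begin{prop}\label{curv}
The connection $\D$ has the following properties.
\begin{enumerate}
\item For sections $a,v,b$ of $W,V,\bar W$,
\[
\D(a\circ v\circ b)=Da\circ v\circ b+a\circ\D v\circ b+a\circ v\circ\bar Db .
\]
\item $\D^2$ is multiplication by the closed scalar form
\begin{equation}\label{kappa}
\kappa=\frac{i^*\Omega-\bar\Omega}{2\nu}+\frac t2 .
\end{equation}
\item $\D=-\delta+\E$, where $\E$ creates no negative power of $\nu$ and does not
lower the degree.
\end{enumerate}
\end{prop}

\begin{proof}
1. This is immediate from the definition.

2. The curvature $\nabla^2=-\{R,\cdot\}$ preserves $\mathfrak a$ and induces
$\bar\nabla^2$ on $\mathfrak b/\mathfrak a$. Hence $R=\bar R(z)+\sum\ell^aw_a$ with
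linear $\ell^a$, and $t=-\sum\{\ell^a,w_a\}$. Since
$\ell^aw_a=\ell^a\circ w_a-\nu\{\ell^a,w_a\}$, we have $R\equiv\bar R+\nu t$
modulo $W\circ\mathfrak a$. On $V$ we therefore get
\[
d_0^2v=-\tfrac1{2\nu}(R\circ v-v\circ\bar R)+\tfrac t2\,v .
\]
The Leibniz rule and associativity give
\[
(d_0K+Kd_0)v=d_0r\circ v-v\circ d_0\bar r,\qquad
K^2v=r\circ r\circ v-v\circ\bar r\circ\bar r .
\]
Insert these in $\D^2$, and apply \eqref{fedeq} once on each side of $v$. The
result is \eqref{kappa}.

3. Modulo $\nu$, the map $K$ is multiplication by a $1$-form $e$ with values in
$\widehat S(T^*C)$. This form is the difference of the pull-backs of $r$ and
$\bar r$ at $\nu=0$, so $\delta^{-1}e=0$. Because $r$ and $\bar r$ have degree
$\ge3$, we can write $\D=-\frac{e}{2\nu}-\delta+\E$ with $\E$ as in the statement.
By 2, the form $\D^21=\kappa$ has no term in $\nu^{-1}$. This says
\[
\delta e\equiv\E e+e\wedge\E1\mod\nu .
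\]
Only the left side lowers the degree of $e$. So the lowest homogeneous component
of $e$ is killed by $\delta$ as well as by $\delta^{-1}$, and it vanishes by
\eqref{hodge}. Hence $e=0$.
\end{proof}

\subsection{Representations and morphisms}\label{Btheta}

Let $\theta$ be a series of scalar $1$-forms with $d\theta=-\kappa$. Then
$\D+\theta=-\delta+\E_\theta$ is flat. Denote its sheaf of flat sections by
$B_\theta$.

Fedosov's usual argument shows that $\sigma:B_\theta\to\Ci_C[[\nu]]$ is bijective.
Indeed, by \eqref{hodge} a flat section with $\sigma v=\psi$ satisfies
$v=\psi+\delta^{-1}\E_\theta v$. This equation has the unique solution
\[
\tau_\theta\psi=\sum_{n\ge0}(\delta^{-1}\E_\theta)^n\psi .
\]
Conversely, $\alpha=(\D+\theta)\tau_\theta\psi$ satisfies $\delta^{-1}\alpha=0$
and $\delta\alpha=\E_\theta\alpha$. So $\alpha=\delta^{-1}\E_\theta\alpha$, which
forces $\alpha=0$.

By Proposition \ref{curv}.1, the formula
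\begin{equation}\label{action}
f\cdot\psi\cdot h=\sigma(\tau f\circ\tau_\theta\psi\circ\bar\tau h)
\end{equation}
defines commuting actions of the Fedosov product of $M$ and of the transverse
Fedosov product. Its coefficient of $\nu^n$ involves only components of degree
$\le2n$, so it is an operator. Its coefficient of $\nu^0$ is $(i^*f)\psi h$.

\begin{theorem}\label{exist}
Let $C$ be a closed coisotropic submanifold of a symplectic manifold, with
vanishing Atiyah--Molino class. If $i^*[*]$ is represented by a series of closed
basic forms, in particular if $i^*[*]=0$, then $*$ has a representation on $C$.
\end{theorem}

\begin{proof}
Choose $\bar\nabla$ and $\nabla$ as above, and replace $*$ by the equivalent
Fedosov product given by $\nabla$ and some $\Omega$. By hypothesis we can choose
$\bar\Omega$ cohomologous to $i^*\Omega$. Then $\kappa$ is exact, and
\eqref{action} applies.
\end{proof}

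Let $\phi:(M,\omega)\to(M',\omega')$ be a Poisson map. Its graph, identified with
$M$, is a closed coisotropic submanifold of $(M',\omega')\times(M,-\omega)$. The
induced $2$-form is $\phi^*\omega'-\omega$. Its kernel is spanned by the
Hamiltonian fields of the functions $\phi^*f$, so it equals $(\ker T\phi)^\omega$.

\begin{cor}
Suppose that the foliation $(\ker T\phi)^\omega$ has vanishing Atiyah--Molino
class, and that $[*]-\phi^*[*']$ is represented by closed forms basic for it.
Then there is a homomorphism $\Phi=\phi^*+O(\nu)$ from $*'$ to $*$, given by an
operator along $\phi$.
\end{cor}

\begin{proof}
The class of $*'\otimes*^\opp$ restricts to $\phi^*[*']-[*]$ on the graph. By
Theorem \ref{exist}, $\Ci(M)[[\nu]]$ carries commuting actions of $*'$ on the left
and of $*$ on the right. The operator $h\mapsto1\cdot h$ is $\id+O(\nu)$, so the
equation $f\cdot1=1\cdot\Phi(f)$ defines $\Phi$. Finally,
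$(f*'g)\cdot1=f\cdot1\cdot\Phi(g)=1\cdot(\Phi(f)*\Phi(g))$.
\end{proof}

\section{Bimodules and reduction when the reduced space exists}\label{s3}

Throughout this section $C$ is connected and $M_\red$ exists. We write
$\lambda_f$ and $\rho_h$ for left and right actions.

\subsection{Classification of the bimodules}

\begin{lemma}\label{straight}
Given a $*$-$*_r$-bimodule, one can replace it by an isomorphic one, and $*$ by
an equivalent product, so that $f\cdot1=i^*f$ and $1\cdot h=\pi^*h$.
\end{lemma}

\begin{proof}
The operator $h\mapsto1\cdot h$ has the form $T\pi^*$, where $T=\id+O(\nu)$ is an
operator on $C$ with $T1=1$. This is clear in adapted charts, and a partition of
unity makes it global. Conjugate both actions by $T$. In the same way,
$f\mapsto f\cdot1$ now has the form $i^*S$, where $S=\id+O(\nu)$ is an operator on
$M$ with $S1=1$. Transport $*$ by $S$.
\end{proof}

\begin{lemma}\label{rigid}
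Over a small box in $C$, any two $*$-$*_r$-bimodules are isomorphic, and their
automorphisms are the invertible elements of $\K[[\nu]]$.
\end{lemma}

\begin{proof}
In an adapted chart we may assume that both products are Moyal products. The
formula $T\big(f(q,x)h(p)\big)=f\cdot1\cdot h$ defines an operator
$T=\id+O(\nu)$ on the box. Functions of $(q,x)$ multiply pointwise, and so do
functions of $p$. Hence, after conjugation by $T$, the operators
$\lambda_q,\rho_p,\lambda_x$ are multiplication by the coordinates
$(s^j)=(q,p,x)$.

List the operators $\rho_p-\lambda_p$, $\lambda_q-\rho_q$, $-\lambda_y$ as $(P_j)$.
They are divisible by $\nu$, and the Moyal relations give
$[P_j,s^l]=2\nu\delta_j^l$ and $[P_j,P_l]=0$. So
$P_j=2\nu(\partial_j+\alpha_j)$, where $\sum\alpha_jds^j$ is closed and hence equal
to some $d\gamma$. Conjugation by $e^\gamma$ gives $P_j=2\nu\partial_j$.

The actions of all coordinates are now the same for every bimodule. The same then
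holds for all polynomials, and so for all functions. An automorphism commutes
with the $s^j$ and the $\partial_j$, so it is a constant.
\end{proof}

Now let $*_r$ be the Fedosov product of $(\bar\nabla,\Omega_r)$ on $M_\red$. Put
$\bar\Omega=\pi^*\Omega_r$, and let $*$ be the Fedosov product of
$(\nabla,\Omega)$, with $\nabla$ as in Section \ref{fock}. Up to equivalence this
covers every pair of star-products. By \eqref{kappa},
\begin{equation}\label{class}
2[\kappa]=i^*[*]-\pi^*[*_r] .
\end{equation}

\begin{prop}\label{all}
Every $*$-$*_r$-bimodule is isomorphic to $B_\theta$ for some global $\theta$ with
$d\theta=-\kappa$. Moreover, $B_\theta\cong B_{\theta'}$ if and only if
$\theta-\theta'=d\chi/\chi$ for an invertible $\chi\in\Ci(C)[[\nu]]$.
\end{prop}

\begin{proof}
Multiplication by an invertible $\chi$ is an isomorphism
$B_\theta\to B_{\theta-d\chi/\chi}$. Conversely, \emph{every isomorphism
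$B_\theta\to B_{\theta'}$ over an open set is multiplication by a unique $\chi$,
and $\theta-\theta'=d\chi/\chi$}. Locally this follows from the Poincar\'e lemma
and the description of automorphisms in Lemma \ref{rigid}. The local $\chi$ glue
because they are unique. This proves the second assertion.

Let $B$ be any bimodule. Over a small box, $\kappa$ has a primitive $-\theta$, and
Lemma \ref{rigid} gives an isomorphism $\Phi:B\to B_\theta$. Modulo $\nu$, the
invertible operator $\sigma\Phi$ commutes with all multiplications, so the
function $\sigma\Phi(1)$ is invertible. Dividing $\Phi$ by this function and
changing $\theta$ accordingly, we arrange that $\sigma\Phi(1)=1$.

On an overlap, two such normalized pairs $(\theta,\Phi)$ differ by a factor
$\chi$, and the normalization forces $\chi=1$. So the pairs glue over $C$.

Finally, each coefficient of $\sigma\Phi$ has bounded order even if $C$ is not
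compact. Indeed, we may assume $f\cdot1=i^*Sf$ in $B$, as in the proof of Lemma
\ref{straight}. Then $\sigma\Phi(i^*f)$ is the action \eqref{action} of $S^{-1}f$
on $1$.
\end{proof}

\subsection{The vanishing ideal as a subalgebra}

\begin{lemma}\label{side}
If $\J=\I[[\nu]]$ is closed under $*$, then it is a left or a right ideal.
\end{lemma}

\begin{proof}
In codimension $0$ the ideal is two-sided, so assume that the codimension is
positive. Using cut-off functions, we may work with local functions.

Left and right multiplication by $g\in\J$ induce operators $\lambda_g,\rho_g$ on
$\Ci(M)[[\nu]]/\J=\Ci(C)[[\nu]]$. They are $O(\nu)$, and $[\lambda_g,\rho_{g'}]=0$.
We must show that $\rho=0$ or $\lambda=0$.

\emph{First order.} For $g\in\I$ let $Y_g=\{g,\cdot\}|_C$, and write
\[
\lambda_g=2\nu a_g+O(\nu^2),\qquad \rho_g=2\nu(a_g-Y_g)+O(\nu^2).
\]
From $\lambda_{g*g'}=\lambda_g\lambda_{g'}$ we get $a_{gg'}=0$ and
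$[a_g,a_{g'}]=a_{\{g,g'\}}$. Locally, $g\mapsto Y_g$ maps $\I$ onto the vertical
fields with kernel $\I^2$, so $a_g$ depends only on $Y_g$. Together with
$[\lambda_g,\rho_{g'}]=0$ this gives, for vertical $Y$ and $Z$,
\begin{equation}\label{rel}
[Z,a_Y]=[a_Z,a_Y]=a_{[Z,Y]} .
\end{equation}

Let $Y$ be real and nowhere zero, say $Y=\partial/\partial s^1$ in local
coordinates $s$ on $C$. By \eqref{rel}, $a_Y$ commutes with $Y$ and with $s^jY$
for $j\ne1$, and therefore with these $s^j$. So $a_Y=\sum c_nY^n$ with $Yc_n=0$.
Taking $Z=s^1Y$ gives $\sum nc_nY^n=a_Y$, that is, $a_Y=cY$. Taking $Z=e^{s^1}Y$
gives first $a_Z=cZ$ and then $c^2=c$. Thus $c$ is locally $0$ or $1$.

This value does not depend on $Y$. For if $a_Y=Y$ and $a_{Y'}=0$, then for small
$\varepsilon\ne0$ the operator $a_{Y+\varepsilon Y'}=Y$ is neither $0$ nor
$Y+\varepsilon Y'$. Nowhere vanishing fields span the vertical fields locally, and
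$C$ is connected. So either all $\rho_g$ or all $\lambda_g$ are $O(\nu^2)$. By
symmetry we may assume the former.

\emph{Higher orders.} Suppose that all $\rho_g$ are $O(\nu^n)$, with $n\ge2$. For
$g,g'\in\I$ we have $g*g'-g'*g\in2\nu\{g,g'\}+\nu^2\J$. Hence
\[
2\nu\rho_{\{g,g'\}}=[\rho_{g'},\rho_g]+O(\nu^{n+2})=O(\nu^{n+2}).
\]
In an adapted chart every $g\in\I$ is such a bracket, namely $g=\{G,y_1\}$ with
$G=\int_0^{x^1}g\,dx^1\in\I$. So all $\rho_g$ are $O(\nu^{n+1})$. By induction,
$\rho=0$.
\end{proof}

\subsection{The reduction theorem}

\begin{theorem}[Bordemann]\label{main}
Let $*$ be a star-product on a symplectic manifold $M$. Let $i:C\to M$ be a closed
connected coisotropic submanifold whose reduced space $\pi:C\to M_\red$ exists.
The following statements are equivalent.
\begin{description}
\item[i.] $i^*[*]=\pi^*([\omega_\red]/\nu+\beta)$ for some
$\beta\in H^2_{dR}(M_\red,\K)[[\nu]]$.
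\item[ii.] $*$ is reducible.
\item[iii.] For some star-product $*_r$ on $M_\red$, the space $\Ci(C)[[\nu]]$ is a
$*$-$*_r$-bimodule or a $*_r$-$*$-bimodule.
\end{description}
Moreover, for a given $*_r$:
\begin{enumerate}
\item A $*$-$*_r$-bimodule exists if and only if $i^*[*]=\pi^*[*_r]$.
\item In any such bimodule, the $\K[[\nu]]$-linear maps commuting with the left
action are exactly the $\rho_h$. So this commutant is anti-isomorphic to
$(\Ci(M_\red)[[\nu]],*_r)$.
\item If such bimodules exist, their isomorphism classes are in bijection with
\[
\nu H^{1\prime}(C)\oplus\nu^2H^1_{dR}(C,\K)[[\nu]] .
\]
\end{enumerate}
The mirror statements hold for $*_r$-$*$-bimodules.
\end{theorem}

\begin{proof}
Passing to opposite products exchanges the two kinds of bimodules. It preserves
\textbf{i}, \textbf{ii} and the equation in 1. So it is enough to treat one kind.

\emph{Statement 1 and ``\textbf{i} $\Leftrightarrow$ \textbf{iii}''.} By
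\eqref{action} and Proposition \ref{all}, a bimodule exists if and only if $\kappa$
is exact. With \eqref{class} this is statement 1. Every series
$[\omega_\red]/\nu+\beta$ is the class of some $*_r$, so the equivalence follows.

\emph{Statement 3.} The primitives of $-\kappa$ form an affine space over the
series of closed $1$-forms. By Proposition \ref{all} we must divide by the forms
$d\chi/\chi$. Write $\chi=\chi_0e^{\nu\gamma}$, so that
$d\chi/\chi=d\chi_0/\chi_0+\nu\,d\gamma$. The forms $d\chi_0/\chi_0$ are the exact
forms if $\K=\mathbb R$, and the closed forms with periods in
$2\pi\sqrt{-1}\,\mathbb Z$ if $\K=\mathbb C$. For a fixed primitive $-\theta_0$,
the map $B_\theta\mapsto\nu[\theta-\theta_0]$ is therefore the required bijection.

\emph{``\textbf{iii} $\Rightarrow$ \textbf{ii}''.} Apply Lemma \ref{straight}. Then
$\N[[\nu]]$ consists of those $f$ with $f\cdot1=1\cdot h$ for some $h$, and this
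$h$ is unique. For two such elements,
\[
(f_1*f_2)\cdot1=f_1\cdot1\cdot h_2=1\cdot(h_1*_rh_2).
\]
So $\N[[\nu]]$ is a subalgebra, and $f\mapsto h$ is a homomorphism with kernel
$\I[[\nu]]$. Thus $*$ is projectable.

\emph{Statement 2.} Keep this normalization. The vector $1$ generates the left
module, so a map $T$ in the commutant is determined by $T1=i^*f$. For $g\in\I$,
\[
0=T(g\cdot1)=i^*(g*f)=i^*(g*f-f*g)=2\nu\,i^*\{g,f_0\}+O(\nu^2).
\]
Hence $i^*f_0$ is constant on the leaves, say $i^*f_0=\pi^*h_0$. Then
$T-\rho_{h_0}$ is $\nu$ times another map in the commutant. Iterating gives
$T=\rho_h$, and $h$ is unique because $\rho_h1=\pi^*h$.

\emph{``\textbf{ii} $\Rightarrow$ \textbf{iii}''.} We may assume that $*$ is
projectable. By Lemma \ref{side} and symmetry, we may also assume that
$\I[[\nu]]$ is a left ideal. Then $\Ci(M)[[\nu]]/\I[[\nu]]=\Ci(C)[[\nu]]$ is a left
module over $*$. It is also a right module over the algebra
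$\N[[\nu]]/\I[[\nu]]=\Ci(M_\red)[[\nu]]$, whose product we call $*_r$. In an adapted
chart, $*_r$ and the two actions are computed by extending functions independently
of $y$, applying $*$, and setting $y=0$. So they are operators with the required
leading terms.
\end{proof}

\section{Open problems}

The argument leaves two questions untouched.
\begin{enumerate}
\item Without a transverse connection, one may still look for a solution $\bar r$
of the Fedosov equation on $C$ that is not basic. Do the obstructions to this
recover those of \cite[Th.~4.6]{Bor04}, and what are the higher ones?
\item Lemma \ref{side} uses that the constraints locally realize all vertical
vector fields. For which coisotropic submanifolds of Poisson manifolds does its
conclusion remain true?
\end{enumerate}

\end{document}
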